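\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\OpW}{\mathrm{Op}^{\mathrm{W}}_N}
\newcommand{\TE}{T_{\mathrm{E}}}
\newcommand{\hB}{\hat{B}_N}
\newcommand{\hF}{\hat{F}_N}
\newcommand{\hG}{\hat{G}_N}
\newcommand{\hq}{\hat{q}}
\newcommand{\hp}{\hat{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HS}[1]{\lVert#1\rVert_{\mathrm{HS}}}
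\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quantum variance for the baker's map]
{A short proof of the quantum variance bound for the baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Degli Esposti, Nonnenmacher
and Winn that the quantum variance of the quantised baker's map is
$\mathcal{O}(1/\log N)$. It rests on a geometric-series bound for the entries
of the propagator, and it covers every even dimension $N$ and every $C^2$
observable.
\end{abstract}

\maketitle

\section{Introduction}

When a classical system is ergodic, most eigenstates of its quantisation are
expected to spread evenly over phase space in the classical limit. This
property, \emph{quantum ergodicity}, is a theorem for geodesic flows
\cite{Schn,Zel1,CdV} and for a class of smooth maps of the torus \cite{BDB}.
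Its rate is measured by the quantum variance, for which logarithmic bounds
were obtained in smooth settings by Zelditch \cite{Zel2} and Schubert
\cite{Schu}.

The baker's map is the basic example of a chaotic map with discontinuities.
Balazs and Voros \cite{BV} quantised it, for each even $N$, as an $N\times N$
unitary matrix $\hB$. Given an orthonormal eigenbasis
$\{\varphi_{N,j}\}_{j=0}^{N-1}$ of $\hB$ and an observable $a$ on $\IT^2$
with Weyl quantisation $\OpW(a)$, the \emph{quantum variance} is
\begin{equation}\label{e:variance}
S_2(a,N):=\frac1N\sum_{j=0}^{N-1}
\Big|\la\varphi_{N,j},\OpW(a)\varphi_{N,j}\ra
-\int_{\IT^2}a\,\rmd q\,\rmd p\Big|^2 .
\end{equation}
The purpose of this paper is to give a short proof of the following two
statements.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every $a\in C^2(\IT^2)$ and
every choice of orthonormal eigenbases,
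$$
\forall N\in2\IN,\qquad S_2(a,N)\leq \frac{C\,\norm{a}_{C^2}^2}{\log N}\,.
$$
\end{thm}

\begin{cor}\label{maincor}
There are sets $J_N\subset\{0,\ldots,N-1\}$ with $\#J_N/N\to1$ such that, for
every $a\in C^2(\IT^2)$ and every choice of $j_N\in J_N$,
$$
\lim_{N\to\infty}\la\varphi_{N,j_N},\OpW(a)\varphi_{N,j_N}\ra
=\int_{\IT^2}a\,\rmd q\,\rmd p\,.
$$
\end{cor}

For smooth observables both are due to Degli Esposti, Nonnenmacher and Winn
\cite{DNW}, whose argument gives the theorem with the $C^5$ norm. Quantum
ergodicity for functions of the position alone had been established by
De~Bi\`evre and Degli Esposti \cite{DBDE}. The proof in \cite{DNW} propagates
squeezed coherent states and compares the Weyl and anti-Wick quantisations,
which leads to an Egorov theorem in operator norm for observables vanishing
near the discontinuities. A general observable is then cut into two pieces,
which are estimated separately, and the exponential mixing of the classical
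map is invoked. The more recent work of Shou \cite{Sh} on shrinking spectral
windows builds on the same Egorov theorem.

We need none of these tools. The variance is controlled by the normalised
Hilbert--Schmidt norm, and in that norm a jump discontinuity costs only
$\mathcal{O}(\sqrt{\log N/N})$, so nothing has to be cut off. Moreover, the
classical evolution of a Fourier mode is at all times a product $f(q)g(p)$.
We quantise such a product as $f(\hq)g(\hp)$, where the two factors are
diagonal in the position and momentum bases respectively. Each factor can be
propagated on its own, and the normalised trace of the product factorises
exactly, which makes the decay of correlations immediate. The operator-norm
Egorov theorem of \cite{DNW} is bypassed, and we do not reprove it.

The closest precedent for our method is the work of Soklakov and Schack
\cite{SS} on a family of quantum baker's maps with $N$ a power of $2$. From
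explicit matrix entries they estimate the one-step evolution of projectors
onto symbolic cells, and they iterate a bounded number of times using the
triangle inequality for the Hilbert--Schmidt distance. They do not consider
eigenstates. Section~\ref{s:egorov} follows the same scheme, for functions of
bounded variation and all even $N$. Separate Egorov estimates for functions of
$q$ and of $p$ go back to \cite{DBDE}, and averaging over a logarithmic time
is the method of \cite{Zel2,Schu,DNW}.

Sections~\ref{s:classical} and~\ref{s:quantum} introduce the classical and
quantum maps. Section~\ref{s:egorov} compares the two evolutions, and
section~\ref{s:QE} deduces theorem~\ref{main} and corollary~\ref{maincor}.
The proofs use no result from the works cited.

\section{The classical baker's map}\label{s:classical}

Represent points of $\IT=\IR/\IZ$ by $x\in[0,1)$, and let
$\epsilon(x):=\lfloor2x\rfloor$ be the first binary digit of $x$. The baker's
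map is the bijection of $\IT^2$ given by
$$
B(q,p)=(q',p'):=\Big(2q-\epsilon(q),\ \frac{p+\epsilon(q)}{2}\Big).
$$
Equivalently, it is determined by the three relations
\begin{equation}\label{e:relations}
q'\equiv 2q \pmod 1,\qquad p\equiv 2p' \pmod 1,\qquad
\epsilon(p')=\epsilon(q).
\end{equation}

Functions on $\IT$ are taken to be defined at every point, and are identified
with $1$-periodic functions on $\IR$. We write $\TV(f)$ for the total
variation of $f$ around the circle, including any jump at $0$. The function
$x\mapsto f(2x)$ has variation $2\TV(f)$, and $\TV(fg)\leq\TV(f)+\TV(g)$
whenever $|f|,|g|\leq1$.

Fix $(k,l)\in\IZ^2\setminus\{0\}$, put $K:=|k|+|l|$, and consider the Fourier
mode $e_{k,l}(q,p):=\e^{2\pi\mi(kq+lp)}$. For $n\geq0$ we define three
functions of modulus one on $\IT$ by setting, for $x\in[0,1)$,
\begin{equation}\label{e:fgh}
\begin{aligned}
f_n(x)&:=\e^{2\pi\mi kx/2^n}, &\qquad
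h_n(x)&:=\e^{2\pi\mi k\epsilon(x)/2^{n+1}},\\
g_0(x)&:=\e^{2\pi\mi lx}, &\qquad
g_{n+1}(x)&:=h_n(x)\,g_n(2x).
\end{aligned}
\end{equation}
The representative of $2x$ in $[0,1)$ is $2x-\epsilon(x)$, so that
\begin{equation}\label{e:split}
f_n(x)=f_{n+1}(2x)\,h_n(x).
\end{equation}

\begin{lem}\label{lem:classical}
For every $n\geq0$ we have $e_{k,l}\circ B^{-n}(q,p)=f_n(q)\,g_n(p)$, and
$$
\TV(f_{n+1})+\TV(g_n)\leq 11\,K\,2^n .
$$
\end{lem}

\begin{proof}
By \eqref{e:split} and \eqref{e:relations},
$$
f_n(q)\,g_n(p)=f_{n+1}(q')\,h_n(p')\,g_n(2p')=f_{n+1}(q')\,g_{n+1}(p'),
$$
which gives the first claim by induction. The function $f_{n+1}$ has at most
one jump, so $\TV(f_{n+1})\leq2\pi|k|+2$. Since $\TV(h_n)\leq4$, we have
$\TV(g_{n+1})+4\leq2(\TV(g_n)+4)$, and hence
$\TV(g_n)\leq2^n(2\pi|l|+4)-4$. The sum of the two bounds is at most
$2^n(2\pi K+4)\leq 11K2^n$.
\end{proof}

\section{Quantised baker's map}\label{s:quantum}

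Let $N$ be even. In the position basis the quantum Hilbert space is $\IC^N$,
with coordinates indexed by $0,\ldots,N-1$. The discrete Fourier transform is
the symmetric unitary matrix $(\hF)_{rs}:=N^{-1/2}\e^{-2\pi\mi rs/N}$, and the
propagator of \cite{BV} is
\begin{equation}\label{e:baker}
\hB:=\hF^{-1}\hG,\qquad
\hG:=\begin{pmatrix}\hat F_{N/2}&0\\0&\hat F_{N/2}\end{pmatrix}.
\end{equation}
To any function $f$ on $\IT$ we associate the matrices
$$
f(\hq):=\diag\big(f(r/N)\big)_{r=0}^{N-1},\qquad
f(\hp):=\hF^{-1}f(\hq)\,\hF .
$$
Both assignments respect products, and both give unitary matrices when
$|f|=1$. The matrices associated with $x\mapsto f(2x)$ are written $f(2\hq)$
and $f(2\hp)$.

In this notation the Weyl quantisation \cite{BDB,DNW} of an absolutely
convergent Fourier series $a=\sum\tilde a(k,l)\,e_{k,l}$ is
\begin{equation}\label{e:Weyl}
\OpW(a):=\sum_{(k,l)\in\IZ^2}\tilde a(k,l)\,
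\e^{\pi\mi kl/N}\,\e^{2\pi\mi k\hq}\,\e^{2\pi\mi l\hp}.
\end{equation}

\subsection{Notations}

The Ehrenfest time is $\TE:=\log N/\log2\geq1$. We write $u\ll v$ if
$|u|\leq cv$ for an absolute constant $c$. Matrices are given the normalised
Hilbert--Schmidt scalar product and norm,
$$
\la X,Y\ra:=\frac1N\Tr(X^\dagger Y),\qquad
\HS{X}^2=\frac1N\sum_{r,s}|X_{rs}|^2 .
$$
This norm is invariant under transposition, and under multiplication on
either side by a unitary matrix.

Let $m_N(f):=\frac1N\sum_{r=0}^{N-1}f(r/N)$. All entries of $\hF$ have modulus
$N^{-1/2}$, so every diagonal entry of $g(\hp)$ equals $m_N(g)$. Therefore
\begin{equation}\label{e:trace}
\frac1N\Tr\big(f(\hq)\,g(\hp)\big)=m_N(f)\,m_N(g)
\end{equation}
for all functions $f,g$ on $\IT$.

\section{Egorov property}\label{s:egorov}

\subsection{One step of the evolution}

Each of the three relations \eqref{e:relations} has a quantum counterpart.
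The first two hold up to a small error, and the third holds exactly.

\begin{lem}\label{lem:step}
For any function $f$ on $\IT$ with $|f|\leq1$,
\begin{equation}\label{e:step}
\HS{\hB f(2\hq)-f(\hq)\hB}^2=\HS{\hB f(\hp)-f(2\hp)\hB}^2
\leq\frac{4\,\TE}{N}\,\TV(f).
\end{equation}
If $h$ is constant on $[0,1/2)$ and on $[1/2,1)$, then
\begin{equation}\label{e:digit}
\hB\,h(\hq)=h(\hp)\,\hB .
\end{equation}
\end{lem}

\begin{proof}
The matrix $h(\hq)$ is scalar on each block of $\hG$, so it commutes with
$\hG$. Thus $\hB h(\hq)=\hF^{-1}h(\hq)\hG=h(\hp)\hB$, which is
\eqref{e:digit}.

Since $\hF$ and $\hG$ are symmetric, $\hF\hB\hF^{-1}=\hG\hF^{-1}$ is the
transpose $\hB^{\mathsf T}$. (This is the familiar time-reversal symmetry, see
for instance \cite{Sh}.) Hence
$$
\hF\big(\hB f(\hp)-f(2\hp)\hB\big)\hF^{-1}
=\hB^{\mathsf T}f(\hq)-f(2\hq)\hB^{\mathsf T}
=\big(f(\hq)\hB-\hB f(2\hq)\big)^{\mathsf T},
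$$
and the two norms in \eqref{e:step} are equal.

It remains to bound the first of them. Multiplying out \eqref{e:baker} gives
$$
(\hB)_{rs}=\frac{\sqrt2}{N}\sum_{t}\e^{2\pi\mi t(r-2s)/N},
$$
where $t$ runs over the half of $\{0,\ldots,N-1\}$ which contains $s$. Write
$r\equiv2s+d\pmod N$ with $-N/2<d\leq N/2$. For $d\neq0$ the geometric sum has
modulus at most $|\sin(\pi d/N)|^{-1}\leq N/(2|d|)$, so
$|(\hB)_{rs}|^2\leq1/(2d^2)$. The $(r,s)$ entry of $\hB f(2\hq)-f(\hq)\hB$ is
$(\hB)_{rs}\big(f(2s/N)-f(r/N)\big)$, which vanishes for $d=0$. Therefore
$$
\HS{\hB f(2\hq)-f(\hq)\hB}^2\leq\frac1N\sum_{0<|d|\leq N/2}\frac1{2d^2}
\sum_{s=0}^{N-1}\Big|f\Big(\frac{2s+d}N\Big)-f\Big(\frac{2s}N\Big)\Big|^2 .
$$
Each difference has modulus at most $2$, and $2s$ takes each value modulo $N$
at most twice. So the inner sum is at most
$$
4\sum_{u=0}^{N-1}\Big|f\Big(\frac{u+d}N\Big)-f\Big(\frac uN\Big)\Big|
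\leq4\,|d|\,\TV(f),
$$
where we have split each increment into $|d|$ increments of length $1/N$. The
bound \eqref{e:step} now follows from
$\sum_{d=1}^{N/2}1/d\leq1+\log(N/2)\leq\TE$.
\end{proof}

\subsection{Evolution of a Fourier mode}

With $(k,l)$, $K$, $f_n$, $g_n$ and $h_n$ as in section~\ref{s:classical}, we
quantise $e_{k,l}\circ B^{-n}$ by the unitary matrix
$$
X_n:=f_n(\hq)\,g_n(\hp).
$$
By \eqref{e:Weyl}, $X_0$ equals $\OpW(e_{k,l})$ up to a scalar of modulus one.

\begin{pro}\label{prop:egorov}
For all $N\in2\IN$ and $n\geq0$,
$$
\HS{\hB^nX_0\hB^{-n}-X_n}\leq25\,\Big(\frac{K\,2^n\,\TE}{N}\Big)^{1/2}.
$$
\end{pro}

\begin{proof}
By \eqref{e:split} and \eqref{e:fgh},
$$
X_n=f_{n+1}(2\hq)\,h_n(\hq)\,g_n(\hp),\qquad
X_{n+1}=f_{n+1}(\hq)\,h_n(\hp)\,g_n(2\hp).
$$
We move $\hB$ through the three factors of $X_n$, using \eqref{e:digit} for
the middle one:
\begin{align*}
\hB X_n-X_{n+1}\hB
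&=\big[\hB f_{n+1}(2\hq)-f_{n+1}(\hq)\hB\big]\,h_n(\hq)\,g_n(\hp)\\
&\qquad+f_{n+1}(\hq)\,h_n(\hp)\,\big[\hB g_n(\hp)-g_n(2\hp)\hB\big].
\end{align*}
The factors outside the square brackets are unitary. Lemmas~\ref{lem:step}
and~\ref{lem:classical}, with $\sqrt u+\sqrt v\leq\sqrt{2(u+v)}$, thus give
$$
\HS{\hB X_n\hB^{-1}-X_{n+1}}
\leq2\Big(\frac{\TE}N\Big)^{1/2}\big(\TV(f_{n+1})^{1/2}+\TV(g_n)^{1/2}\big)
\leq10\,\Big(\frac{K\,2^n\,\TE}{N}\Big)^{1/2}.
$$
Conjugation by $\hB$ is an isometry, so the error at time $n$ is at most the
sum of these one-step errors at times $0,\ldots,n-1$. Finally,
$\sum_{t=0}^{n-1}2^{t/2}\leq2^{n/2}/(\sqrt2-1)\leq\frac52\,2^{n/2}$.
\end{proof}

\begin{remark}
For a fixed mode and a fixed $\eta>0$, the error tends to zero uniformly for
$0\leq n\leq(1-\eta)\TE$. This is the time scale reached in \cite{DNW}. The
norm here is weaker, and in exchange the observable is not truncated.
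\end{remark}

\section{Quantum Ergodicity}\label{s:QE}

We first bound the quantum autocorrelation function of the mode $e_{k,l}$,
$$
c(n):=\la X_0,\hB^nX_0\hB^{-n}\ra .
$$
It satisfies $|c(n)|\leq c(0)=1$ and $c(-n)=\overline{c(n)}$.

\begin{lem}\label{lem:correlation}
For all $N\in2\IN$ and $n\geq1$,
$$
|c(n)|\leq2\pi K\,2^{-n}+25\,\Big(\frac{K\,2^n\,\TE}{N}\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
We may assume $K2^n<N$, since otherwise the right-hand side exceeds $1$. By
proposition~\ref{prop:egorov} it is enough to show that
$|\la X_0,X_n\ra|\leq2\pi K2^{-n}$. Cyclicity of the trace and \eqref{e:trace}
give
$$
\la X_0,X_n\ra=m_N(\bar f_0f_n)\;m_N(\bar g_0g_n),
$$
and both factors have modulus at most $1$.

If $k\neq0$, then $m_N(\bar f_0)=0$ because $0<|k|<N$. Hence
$$
|m_N(\bar f_0f_n)|=\big|m_N\big(\bar f_0\,(f_n-1)\big)\big|
\leq\sup|f_n-1|\leq2\pi K\,2^{-n}.
$$
If $k=0$, the functions $h_0,h_1,\ldots$ are identically $1$, so
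$(\bar g_0g_n)(x)=\e^{2\pi\mi(2^n-1)lx}$. Then $m_N(\bar g_0g_n)=0$ because
$0<(2^n-1)|l|<N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
We begin with a single mode $e_{k,l}$, $(k,l)\neq0$, whose integral is zero.
For any integer $T\geq1$, the time average
$\frac1T\sum_{n=0}^{T-1}\hB^nX_0\hB^{-n}$ has the same diagonal entries as
$X_0$ in the eigenbasis $\{\varphi_{N,j}\}$. Computing its Hilbert--Schmidt
norm in that basis, we obtain
$$
S_2(e_{k,l},N)
\leq\Big\lVert\frac1T\sum_{n=0}^{T-1}\hB^nX_0\hB^{-n}\Big\rVert_{\mathrm{HS}}^2
=\frac1{T^2}\sum_{n,n'=0}^{T-1}c(n-n')
\leq\frac1T\Big(1+2\sum_{n=1}^{T-1}|c(n)|\Big).
$$
Choose $T=\lceil\TE/2\rceil$, so that $2^{T-1}\leq\sqrt N$. Summing the two
geometric series which come from lemma~\ref{lem:correlation} gives
$$
\sum_{n=1}^{T-1}|c(n)|\ll K+\Big(\frac{K\,\TE}{\sqrt N}\Big)^{1/2}\ll K .
$$
Consequently, for all $(k,l)\neq0$ and all $N\in2\IN$,
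\begin{equation}\label{e:mode}
S_2(e_{k,l},N)\ll\frac{|k|+|l|}{\log N}\,.
\end{equation}

To sum over the modes, put
$$
w_{N,j}:=\sum_{(k,l)\neq0}
\frac{|\la\varphi_{N,j},\OpW(e_{k,l})\varphi_{N,j}\ra|^2}{(|k|+|l|)^4}\,.
$$
The series $\sum_{(k,l)\neq0}(|k|+|l|)^{-3}$ converges, so \eqref{e:mode}
implies
\begin{equation}\label{e:w}
\frac1N\sum_{j=0}^{N-1}w_{N,j}\ll\frac1{\log N}\,.
\end{equation}
Now let $a\in C^2(\IT^2)$. Parseval's identity for $\partial_q^2a$ and
$\partial_p^2a$ gives
$\sum(|k|+|l|)^4\,|\tilde a(k,l)|^2\ll\norm{a}_{C^2}^2$. By the
Cauchy--Schwarz inequality, the Fourier series of $a$ converges absolutely,
and
\begin{equation}\label{e:pointwise}
\Big|\la\varphi_{N,j},\OpW(a)\varphi_{N,j}\ra
-\int_{\IT^2}a\,\rmd q\,\rmd p\Big|^2\ll\norm{a}_{C^2}^2\;w_{N,j}\,,
\end{equation}
since the integral cancels the term $(k,l)=0$ of \eqref{e:Weyl}. Averaging
\eqref{e:pointwise} over $j$ and applying \eqref{e:w} proves the theorem.
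\end{proof}

\begin{proof}[Proof of corollary~\ref{maincor}]
Let $J_N:=\{j:\ w_{N,j}\leq(\log N)^{-1/2}\}$, a set which does not depend on
$a$. By \eqref{e:w} and Markov's inequality,
$1-\#J_N/N\ll(\log N)^{-1/2}$. The right-hand side of \eqref{e:pointwise}
tends to zero uniformly for $j\in J_N$.
\end{proof}

\end{document}
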